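\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\CJ}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\bff}{\mathbf f}
\newcommand{\ba}{\boldsymbol\alpha}
\allowdisplaybreaks

\begin{document}
\title{Christ--Journ\'e commutators in the quasi-Banach range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Christ--Journ\'e commutator of order $n$ on $\R^d$, $d\ge2$, as a multilinear operator from $L^{p_0}\times\dots\times L^{p_n}$ to $L^p$, and we settle the question of its boundedness for target exponents $p<1$. If $n\le d$, or $d=2$, or $p>\frac12$, then boundedness is characterized by the condition $\sum_j(\frac d{p_j}-1)_+<d-1$. The validity of this criterion for all $n$ is equivalent to the Nikodym maximal conjecture in $\R^d$. We also prove weak-type estimates with one input in $L^1$, and we find all strong and weak Lebesgue bounds for the first order commutator.
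\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $d\ge2$ and $0<\gamma\le1$. Let $K$ be a function on $\R^d\setminus\{0\}$ such that, for $|u|>2|v|$ and $0<a<b$,
\begin{equation}\label{kernel}
|K(u)|\le\frac1{|u|^{d}},\qquad |K(u+v)-K(u)|\le\frac{|v|^\gamma}{|u|^{d+\gamma}},\qquad \Big|\int_{a<|u|<b}K(u)\,du\Big|\le1 .
\end{equation}
The Christ--Journ\'e commutator of order $n\ge1$ is defined, for $\bff=(f_0,\dots,f_n)$, by
\[
\CJ(\bff)(x)=\mathrm{p.v.}\int_{\R^d}K(x-y)\,f_0(y)\prod_{j=1}^n\Big(\int_0^1f_j\big(tx+(1-t)y\big)\,dt\Big)\,dy .
\]
We are interested in the estimate
\begin{equation}\label{bound}
\|\CJ(\bff)\|_{L^p}\lesssim\prod_{j=0}^n\|f_j\|_{L^{p_j}},\qquad \frac1p=\sum_{j=0}^n\frac1{p_j}.
\end{equation}
Throughout the paper $1\le p_j\le\infty$, the exponent $p$ is given by this relation, and $p<\infty$.

For $d=1$ and $K(u)=1/u$, the same formula gives the commutators of Calder\'on \cite{Cal65}. Christ and Journ\'e \cite{CJ87} introduced the higher dimensional operator and proved \eqref{bound} when $f_1,\dots,f_n\in L^\infty$ and $1<p_0<\infty$. For $n=1$ and $f_1\in L^\infty$, the weak type $(1,1)$ inequality is due to Grafakos and Honz\'ik \cite{GH12} in the plane and to Seeger \cite{See14} in all dimensions. Unbounded functions $f_1,\dots,f_n$ arise in Bressan's problem on mixing flows, see \cite{HSSS18}. Seeger, Smart and Street treated such functions in the Banach range.

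\begin{atheorem}[\cite{SSS19}]\label{SSS}
The estimate \eqref{bound} holds if $1<p_0,\dots,p_n\le\infty$ and $1\le p<\infty$.
\end{atheorem}

\subsection{Target exponents below one}
On the line, the range $p<1$ is well understood. The Calder\'on commutators satisfy \eqref{bound} whenever all $p_j>1$, and they map $L^1\times\dots\times L^1$ to $L^{1/(n+1),\infty}$; see \cite{Cal75,CM75,DGY10}. In higher dimensions, Lai \cite{Lai20} studied the Calder\'on commutator, in which the averages over segments are replaced by difference quotients $(A_j(x)-A_j(y))/|x-y|$. He obtained bounds into $L^{d/(d+n),\infty}$ for $f_0\in L^1$ and $\nabla A_j\in L^{d,1}$. A difference quotient is controlled by maximal functions of the gradient at the two endpoints. The average of a general function over a segment admits no such control.

Whether \eqref{bound} holds for some $p<1$ when $d\ge2$ has remained open; see \cite{Lai20} and the discussion in \cite{SSS19}. We know of no earlier estimate in this range. The theory of rough multilinear singular integrals \cite{DS24,BS25} does not apply, because the multilinear kernel of $\CJ$ is carried by collinear configurations, which have codimension $n(d-1)$.

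Our approach comes from the work of Choudhary, Shen and Shrivastava \cite{CSS25} on bilinear spherical maximal functions. They pass from a single-scale $L^1$ estimate to a quasi-Banach estimate by spatial localization. They then interpolate with an $L^2$ estimate that has decay, and sum the scales by a Calder\'on--Zygmund decomposition. We show that this scheme reduces \eqref{bound} to an inequality for X-ray transforms, with no loss in the range of exponents.

\section{Main results}
Fix a nonnegative radial $\psi\in C_c^\infty(\R^d)$, supported in $\{\frac14\le|u|\le1\}$, with $\sum_{k\in\Z}\psi(2^{-k}u)=1$ for $u\ne0$. Let $T_k$ be the commutator with kernel $\psi(2^{-k}u)K(u)$. From now on $\CJ$ denotes a finite sum $\sum_{k_1\le k\le k_2}T_k$, and all estimates are meant uniformly in $k_1$ and $k_2$. The truncated kernels satisfy \eqref{kernel} with uniform constants, so Theorem \ref{SSS} applies to them. By Fatou's lemma, our estimates pass to the almost everywhere limit of the truncations whenever it exists. The inputs are assumed to be bounded, and compactly supported when $p_j<\infty$.

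The relevant condition on the exponents is
\begin{equation}\label{cond}
\sum_{j=0}^n\Big(\frac d{p_j}-1\Big)_+<d-1 .
\end{equation}
Writing $\alpha_j=1/p_j$, it says that $\ba=(\alpha_0,\dots,\alpha_n)$ belongs to
\[
\mathcal P=\Big\{\ba\in[0,1)^{n+1}:\ \sum_{j\in J}\alpha_j<1+\frac{|J|-1}d\ \text{ for all nonempty }J\subset\{0,\dots,n\}\Big\}.
\]

\begin{theorem}\label{main}
Let $d\ge2$ and $n\ge1$.
\begin{enumerate}
\item Suppose that $n\le d$, or $d=2$, or $p>\frac12$. If \eqref{cond} holds, then \eqref{bound} holds for every $K$ satisfying \eqref{kernel}.
\item If \eqref{cond} fails, then \eqref{bound} fails for the Riesz kernel $K(u)=c\,u_1|u|^{-d-1}$.
\end{enumerate}
\end{theorem}

The remaining cases contain a problem of Kakeya type. Define
\[
\mathcal N_\delta f(x)=\sup_{\omega\in\Sp}\int_0^1\frac1{|B(0,\delta)|}\int_{B(0,\delta)}|f(x-t\omega+z)|\,dz\,dt,\qquad 0<\delta\le1 .
\]
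The Nikodym maximal conjecture in $\R^d$ asserts that
\begin{equation}\label{nik}
\|\mathcal N_\delta f\|_{L^d}\lesssim_\epsilon\delta^{-\epsilon}\|f\|_{L^d}\qquad\text{for every }\epsilon>0 .
\end{equation}
For $d=2$ this is a theorem of C\'ordoba \cite{Cor77}.

\begin{theorem}\label{equiv}
For each $d\ge2$ the following are equivalent.
\begin{enumerate}
\item The Nikodym maximal conjecture \eqref{nik} holds in $\R^d$.
\item For all $n$ and $K$, the condition \eqref{cond} implies \eqref{bound}.
\item For all $n$ and $K$, the operator $\CJ$ maps $L^\infty\times L^d\times\dots\times L^d$ to $L^{d/n}$.
\end{enumerate}
\end{theorem}

\begin{remark}
When $d\ge3$, $n>d$ and $p\le\frac12$, we prove the sufficiency of \eqref{cond} only under the hypothesis \eqref{nik}. The Bochner--Riesz conjecture implies \eqref{nik}, see \cite{Tao99}, and a proof of it in $\R^3$ has been announced in \cite{OAI26}. That result would remove the restriction for $d=3$. We do not use it.
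\end{remark}

Next we allow one of the functions, in any position, to lie in $L^1$. We use the norm $\|f\|_{L^{d,1}}=\int_0^\infty|\{|f|>\lambda\}|^{1/d}\,d\lambda$.

\begin{theorem}\label{border}
Let $d\ge2$ and $i\in\{0,\dots,n\}$. Suppose that $p_i=1$, that $d\le p_j\le\infty$ for $j\ne i$, and that $p>\frac12$. Put $Y_j=L^{d,1}$ if $p_j=d$, and $Y_j=L^{p_j}$ otherwise. Then
\[
\|\CJ(\bff)\|_{L^{p,\infty}}\lesssim\|f_i\|_{L^1}\prod_{j\ne i}\|f_j\|_{Y_j}.
\]
\end{theorem}

For $n<d$, this includes the analogue of Lai's $L^{d/(d+n),\infty}$ estimate. For $n=1$ we obtain a complete description.

\begin{corollary}\label{first}
Let $n=1$ and $d\ge2$. The commutator maps $L^{p_0}\times L^{p_1}$
\begin{enumerate}
\item to $L^p$, for every $K$, if and only if $p_0,p_1>1$ and $p>\frac d{d+1}$;
\item to $L^{p,\infty}$, for every $K$, if and only if $p\ge\frac d{d+1}$ and $\{p_0,p_1\}\ne\{1,d\}$.
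\end{enumerate}
\end{corollary}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3]
\fill[lightgray] (0,0)--(1,0)--(0,1)--cycle;
\fill[gray] (1,0)--(1,0.4)--(0.4,1)--(0,1)--cycle;
\draw[->] (0,0)--(1.2,0) node[right]{$\frac1{p_0}$};
\draw[->] (0,0)--(0,1.2) node[left]{$\frac1{p_1}$};
\draw[thick] (1,0)--(1,0.4) node[right]{$(1,\frac1d)$}--(0.4,1) node[above]{$(\frac1d,1)$}--(0,1);
\draw[fill=white] (1,0.4) circle (0.015);
\draw[fill=white] (0.4,1) circle (0.015);
\end{tikzpicture}
\caption{The case $n=1$. The light region is that of Theorem \ref{SSS}. On the thick boundary only weak type holds, and it fails at the two marked corners.}
\end{figure}

\subsection*{Methodology of proofs}
\begin{itemize}
\item We dominate each $T_k$ by an angular average $\A$ of a product of X-ray transforms. Viewing the lines from a point in the support of one function gives an $L^1$ estimate for $\A$. Spatial localization turns it into an $L^p$ estimate with $p<1$. This step follows \cite{CSS25}, and has earlier forms in \cite{KS99,GK01,IPS22}.
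\item The $L^2$ smoothing of the X-ray transform gives a power gain when any one input has cancellation at a small scale. Interpolation carries the gain to all exponents in the open range.
\item We decompose all the inputs and organize the bad cubes by size, as in \cite{CZ24,CSS25}. Terms with few bad functions fall under Theorem \ref{SSS}. The others are summed in a quasi-norm chosen according to the set of bad functions.
\item With an input in $L^1$ there is no room to interpolate. We remove the large values of the other inputs and adapt the microlocal decomposition of Seeger \cite{See96,See14}.
\end{itemize}

\subsection*{Organization of the paper}
Section \ref{sec:red} reduces the positive strong-type results to the operator $\A$. Section \ref{sec:local} contains the single-scale estimates, and Section \ref{sec:global} sums the scales. Section \ref{sec:border} treats the borderline cases. The necessary conditions are proved in Section \ref{sec:ex}.

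\section{Reduction to averages along lines}\label{sec:red}
In polar coordinates $x-y=2^kt_0\omega$, we have
\begin{equation}\label{lines}
T_k(\bff)(x)=\int_{\Sp}\int_{\R^{n+1}}V_k(\omega,\bt)\prod_{j=0}^nf_j(x-2^kt_j\omega)\,d\bt\,d\omega ,
\end{equation}
where $V_k=0$ for $t_0\le0$, and otherwise
\[
V_k(\omega,\bt)=2^{kd}K(2^kt_0\omega)\psi(t_0\omega)\,t_0^{d-1-n}\prod_{j=1}^n\one_{[0,t_0]}(t_j).
\]
Thus $V_k(\omega,\cdot)$ is supported in $[0,1]^{n+1}$, and it is a H\"older continuous function times the indicator of a polytope. Uniformly in $k$ and $\omega$,
\begin{equation}\label{V}
|V_k|\lesssim1,\qquad \int|V_k(\omega,\bt+\boldsymbol\tau)-V_k(\omega,\bt)|\,d\bt\lesssim|\boldsymbol\tau|^\gamma .
\end{equation}
Define
\[
X_Rf(x,\omega)=\frac1R\int_{-R}^R|f(x+t\omega)|\,dt,\qquad \A(\bff)(x)=\int_{\Sp}\prod_{j=0}^nX_1f_j(x,\omega)\,d\omega .
\]
Then $|T_0(\bff)|\lesssim\A(\bff)$. We say that an operator is \emph{bounded at} $\ba$ if it satisfies \eqref{bound} with $p_j=1/\alpha_j$.

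Call a set $\mathcal R\subset[0,1)^{n+1}$ \emph{solid} if it is relatively open, and if $\ba\in\mathcal R$ and $0\le\alpha_j'\le\alpha_j$ for all $j$ imply $\ba'\in\mathcal R$. Both $\mathcal P$ and $\mathcal P\cap\{\sum\alpha_j<2\}$ are solid.

\begin{proposition}\label{transfer}
If $\A$ is bounded at every point of a solid set $\mathcal R$, then $\CJ$ is bounded at every point of $\mathcal R\setminus\{0\}$.
\end{proposition}

We prove this in Section \ref{sec:global}. The conditions \eqref{kernel} are invariant under dilations, and the maps $f_j\mapsto2^{md/p_j}f_j(2^m\cdot)$ preserve the norms of the inputs. A weak-type estimate therefore follows once we find a constant $C$, uniform in $K$, such that
\begin{equation}\label{normal}
|\{|\CJ(\bff)|>C\}|\le C\qquad\text{whenever every input has norm }1 .
\end{equation}

Throughout, $\chi\in C_c^\infty(-1,1)$ and $\phi\in C_c^\infty(B(0,1))$ are even, nonnegative and have integral one. We write $\chi_\delta=\delta^{-1}\chi(\cdot/\delta)$ and $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$. We shall use the elementary bound
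\begin{equation}\label{slab}
\int_{\Sp}(1+|\omega\cdot\xi|)^{-2}\,d\omega\lesssim(1+|\xi|)^{-1}.
\end{equation}

\section{Estimates for the local operators}\label{sec:local}
\begin{lemma}\label{half}
The operator $\A$ is bounded at every $\ba\in\mathcal P$ with $\sum\alpha_j<2$.
\end{lemma}

\begin{lemma}\label{all}
If \eqref{nik} holds, then $\A$ is bounded at every $\ba\in\mathcal P$.
\end{lemma}

\begin{lemma}\label{decay}
Suppose that $\A$ is bounded at every point of a solid set $\mathcal R$. Let $\ba\in\mathcal R$ with $\alpha_i>0$. There is $\epsilon>0$ such that, for $k\in\Z$ and $s\ge1$,
\[
\|T_k(\bff)\|_{L^p}\lesssim2^{-\epsilon s}\prod_{j=0}^n\|f_j\|_{L^{p_j}}
\]
whenever $f_i$ has integral zero on every dyadic cube of side length $2^{k-s}$.
\end{lemma}

Assume these lemmas and Proposition \ref{transfer} for the moment. If $n\le d$, then \eqref{cond} forces $\frac1p<1+\frac nd\le2$. So Lemma \ref{half} gives part (1) of Theorem \ref{main} when $n\le d$ or $p>\frac12$. Lemma \ref{all} gives the implication (1)$\Rightarrow$(2) of Theorem \ref{equiv}, and with C\'ordoba's theorem it gives the case $d=2$ of Theorem \ref{main}(1). The implication (2)$\Rightarrow$(3) holds because $(\infty,d,\dots,d)$ satisfies \eqref{cond}.

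\subsection{Proof of Lemma \ref{half}}
We first estimate the X-ray transform along the lines through one point. For every $y\in\R^d$ and $R>0$,
\begin{equation}\label{point}
\|X_Rf(y,\cdot)\|_{L^q(\Sp)}\lesssim R^{-d/q}
\begin{cases}\|f\one_{B(y,R)}\|_{L^q},&d<q\le\infty,\\[2pt] \|f\one_{B(y,R)}\|_{L^{d,1}},&q=d.\end{cases}
\end{equation}
To see this, we may take $y=0$ and $R=1$. For $d<q<\infty$, H\"older's inequality gives
\[
\int_0^1|f(t\omega)|\,dt\le\Big(\int_0^1|f(t\omega)|^qt^{d-1}dt\Big)^{1/q}\Big(\int_0^1t^{-\frac{d-1}{q-1}}dt\Big)^{1/q'},
\]
and the last factor is finite. For $q=d$, every measurable $F\subset\R^d$ satisfies
\[
\Big(\int_0^\infty\one_F(t\omega)\,dt\Big)^d\le d\int_0^\infty\one_F(t\omega)t^{d-1}\,dt .
\]
This proves \eqref{point} for indicator functions. The general case follows from the layer cake formula and Minkowski's inequality.

If $p\ge1$, the lemma follows from Minkowski's and H\"older's inequalities. Let $p<1$. We claim that
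\begin{equation}\label{localL1}
\|\A(\bff)\|_{L^1}\lesssim\prod_{j=0}^n\|f_j\|_{L^{p_j}}\qquad\text{if all $f_j$ are supported in one cube of side }3 .
\end{equation}
Let $\mathcal L$ be the set of $\ba\in[0,1]^{n+1}$ for which \eqref{localL1} holds. It is invariant under permutations of the coordinates, and it is convex by interpolation. By H\"older's inequality on the cube, it is also stable under decreasing any coordinate.

Substituting $y=x+t\omega$ in the integral that defines $X_1f_0$, we get
\[
\|\A(\bff)\|_{L^1}\lesssim\int|f_0(y)|\int_{\Sp}\prod_{j=1}^nX_2f_j(y,\omega)\,d\omega\,dy .
\]
By \eqref{point} and H\"older's inequality on the sphere, $\mathcal L$ contains every $\ba$ with $\alpha_0\le1$, $\alpha_j<\frac1d$ for $j\ge1$, and $\sum_{j\ge1}\alpha_j\le1$. In particular, it contains $\mathbf v/(1+\eta)$ for every $\eta>0$, where
\[
\mathbf v=\big(1,\tfrac1d,\dots,\tfrac1d,0,\dots,0\big)
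\]
has $\min\{n,d\}$ entries equal to $\frac1d$.

The sum of the $m$ largest entries of $\mathbf v$ is $\min\{2,1+\frac{m-1}d\}$. Our hypothesis on $\ba$ therefore says that $(1+\eta)\ba$ is weakly majorized by $\mathbf v$ for some $\eta>0$. A vector weakly majorized by $\mathbf v$ is bounded coordinatewise by a convex combination of permutations of $\mathbf v$; see \cite[Chapters 4 and 5]{MOA11}. Hence $\ba\in\mathcal L$, which proves \eqref{localL1}.

Finally, tile $\R^d$ by unit cubes $Q$. On $Q$, the function $\A(\bff)$ depends only on the restrictions of the $f_j$ to $3Q$. Since $p<1$ and $\sum_jp/p_j=1$,
\[
\|\A(\bff)\|_{L^p}^p\le\sum_Q\Big(\int_Q\A(\bff)\Big)^p\lesssim\sum_Q\prod_j\|f_j\|_{L^{p_j}(3Q)}^p\lesssim\prod_j\|f_j\|_{L^{p_j}}^p .\qed
\]

\subsection{Proof of Lemma \ref{all}}
Let
\[
\mathcal Q=\Big\{(\alpha,\beta)\in[0,1]^2:\ \beta\ge\frac{(d\alpha-1)_+}{d-1}\Big\}.
\]
We show that
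\begin{equation}\label{mixed}
\|X_1f\|_{L^r_x(L^q_\omega)}\lesssim\|f\|_{L^r}\qquad\text{if $(\tfrac1r,\tfrac1q)$ is in the interior of }\mathcal Q .
\end{equation}
Such mixed norm estimates were studied by Christ, Duoandikoetxea and Rubio de Francia \cite{CDR86}, who proved \eqref{mixed} for $d=2$. We include the deduction from \eqref{nik} for completeness.

Put $\varphi_0=\phi$ and $\varphi_m=\phi_{2^{-m}}-\phi_{2^{1-m}}$ for $m\ge1$. Define
\[
Z_mf(x,\omega)=\int_{-1}^1\varphi_m*f(x+t\omega)\,dt .
\]
The vertices of $\mathcal Q$ are $(0,0)$, $(0,1)$, $(1,1)$ and $(\frac1d,0)$. At the first three, $Z_m:L^r\to L^r(L^q)$ has norm $O(1)$. At the fourth it has norm $O_\epsilon(2^{\epsilon m})$, by \eqref{nik}. Interpolation of mixed norm spaces gives the bound $O_\epsilon(2^{\epsilon m})$ on all of $\mathcal Q$.

Since $|\widehat{\varphi_m}(\xi)|^2\lesssim2^{-m}(1+|\xi|)$, Plancherel's theorem and \eqref{slab} give the bound $O(2^{-m/2})$ at $(\frac12,\frac12)$. Every interior point of $\mathcal Q$ is a convex combination of $(\frac12,\frac12)$, with positive weight, and a point of $\mathcal Q$. So the norms decay geometrically there. Summing in $m$ proves \eqref{mixed}.

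By \eqref{cond}, we can choose $q_j$ with $\frac1{q_j}>\frac{(d\alpha_j-1)_+}{d-1}$ and $\sum_j\frac1{q_j}=1$. H\"older's inequality, first in $\omega$ and then in $x$, yields
\[
\|\A(\bff)\|_{L^p}\le\prod_j\|X_1f_j\|_{L^{p_j}_x(L^{q_j}_\omega)} .
\]
We apply \eqref{mixed} to each factor with $p_j<\infty$. The factors with $p_j=\infty$ are trivially bounded. \qed

\subsection{Proof of Lemma \ref{decay}}
By scaling we may take $k=0$. Let $\mathbb E$ be the conditional expectation onto the dyadic cubes of side $2^{-s}$. Let $S(\bff)$ be $T_0(\bff)$ with $f_i$ replaced by $b=f_i-\mathbb Ef_i$. It suffices to prove the stated bound for $S$ and arbitrary $\bff$.

Suppose first that $p_i=2$ and $\|f_j\|_\infty\le1$ for $j\ne i$. By Poincar\'e's inequality and duality, $\|b\|_{H^{-1}}\lesssim2^{-s}\|b\|_2$. Hence
\begin{equation}\label{neg}
\int\frac{|\widehat b(\xi)|^2}{1+|\xi|}\,d\xi\lesssim\|b\|_2\|b\|_{H^{-1}}\lesssim2^{-s}\|b\|_2^2 .
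\end{equation}
Let $\delta=2^{-s/2}$. In \eqref{lines}, replace $V_0$ by its convolution with $\chi_\delta$ in the variable $t_i$. By \eqref{V} and Minkowski's inequality, the error has $L^2$ norm $O(\delta^\gamma\|b\|_2)$. The new expression is bounded pointwise by
\[
C\int_{\Sp}\int_0^1|B_\omega(x-t\omega)|\,dt\,d\omega,\qquad B_\omega(x)=\int\chi_\delta(\tau)\,b(x-\tau\omega)\,d\tau .
\]
By \eqref{slab} and \eqref{neg}, the square of its $L^2$ norm is at most a constant times
\[
\int_{\Sp}\|B_\omega\|_2^2\,d\omega\lesssim\int\frac{|\widehat b(\xi)|^2}{1+\delta|\xi|}\,d\xi\lesssim\delta^{-1}2^{-s}\|b\|_2^2=2^{-s/2}\|b\|_2^2 .
\]
This proves the lemma at the point $\ba^0$ whose $i$-th coordinate is $\frac12$ and whose other coordinates vanish.

For general $\ba$, put $\ba^1=\ba+\eta(\ba-\ba^0)$. Since $\alpha_i>0$ and $\mathcal R$ is relatively open, $\ba^1\in\mathcal R$ for small $\eta>0$. At $\ba^1$ the operator $S$ is bounded uniformly in $s$, because $|T_0|\lesssim\A$ and $\mathbb E$ is a contraction. We interpolate between $\ba^0$ and $\ba^1$ by the multilinear Riesz--Thorin theorem, which is valid for target exponents below one \cite{GM14}. \qed

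\section{Estimate for the global operator: Proof of Proposition \ref{transfer}}\label{sec:global}
It is enough to prove the weak-type estimate at every point of $\mathcal R\setminus\{0\}$. Indeed, given $\ba$, we freeze the functions $f_j$ with $\alpha_j=0$. The resulting operator is then of weak type on an open set of exponents, and the multilinear Marcinkiewicz theorem \cite{GK01,GLLZ12} gives the strong type there.

Let $\|f_j\|_{p_j}=1$ for all $j$. We prove \eqref{normal}. If $p_j=\infty$, put $g_j=f_j$ and $b_j=0$. Otherwise, take the dyadic Calder\'on--Zygmund cubes of $|f_j|^{p_j}$ at height $1$, and write
\[
f_j=g_j+b_j,\qquad b_j=\sum_{l\in\Z}b_{j,l},\qquad b_{j,l}=\sum_{\ell(Q)=2^l}\Big(f_j-\frac1{|Q|}\int_Qf_j\Big)\one_Q .
\]
Then $\sum|Q|\le1$, and
\begin{equation}\label{CZ}
\|g_j\|_\infty+\|g_j\|_{p_j}\lesssim1,\qquad \sum_l\|b_{j,l}\|_{p_j}^{p_j}=\|b_j\|_{p_j}^{p_j}\lesssim1 .
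\end{equation}
Let $E$ be the union of the cubes $3Q$ from all these decompositions, so that $|E|\lesssim1$.

By multilinearity, $\CJ(\bff)=\sum_I\CJ_I$. Here $I$ runs over the subsets of $\{j:p_j<\infty\}$, and $\CJ_I$ has the input $b_j$ for $j\in I$ and the input $g_j$ for $j\notin I$. Put $1/p_I=\sum_{j\in I}\alpha_j$.

\subsubsection*{\bf Contribution from $I=\emptyset$}
We apply Theorem \ref{SSS} with one function $g_j$ in $L^{p_j}$, where $p_j<\infty$, and the others in $L^\infty$. Chebyshev's inequality gives the required bound.

\subsubsection*{\bf Contribution from $I\ne\emptyset$ with $p_I>1$}
We apply Theorem \ref{SSS} with $b_j\in L^{p_j}$ for $j\in I$ and $g_j\in L^\infty$ for $j\notin I$. This gives $\|\CJ_I\|_{p_I}\lesssim1$, which again suffices.

\subsubsection*{\bf Contribution from $I$ with $p_I\le1$}
By \eqref{lines}, the value of $T_k$ at $x$ involves only points within distance $2^k$ of $x$. For $x\notin E$, the pieces $b_{j,l}$ with $l\ge k$ therefore do not contribute. Thus, outside $E$,
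\[
\CJ_I=\sum_{\mathbf s\in\N^I}\sum_kT_{k,\mathbf s},
\]
where $T_{k,\mathbf s}$ is $T_k$ with the inputs $b_{j,k-s_j}$ for $j\in I$ and $g_j$ for $j\notin I$.

Since $\mathcal R$ is solid, it contains the point obtained from $\ba$ by setting the coordinates outside $I$ equal to zero. We apply Lemma \ref{decay} at this point, with an index $i\in I$ for which $s_i$ is largest. For some $\epsilon>0$ we get
\[
\|T_{k,\mathbf s}\|_{p_I}^{p_I}\lesssim2^{-\epsilon\max_js_j}\prod_{j\in I}\|b_{j,k-s_j}\|_{p_j}^{p_I}.
\]
Now $p_I\le1$ and $\sum_{j\in I}p_I/p_j=1$. By H\"older's inequality in $k$ and \eqref{CZ},
\[
\int_{\R^d\setminus E}|\CJ_I|^{p_I}\lesssim\sum_{\mathbf s\in\N^I}2^{-\epsilon\max_js_j}\prod_{j\in I}\Big(\sum_k\|b_{j,k-s_j}\|_{p_j}^{p_j}\Big)^{p_I/p_j}\lesssim1 .
\]
Chebyshev's inequality completes the proof. \qed

\section{Borderline estimates: Proof of Theorem \ref{border}}\label{sec:border}
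Note that $Y_i=L^1$, and that the hypothesis $p>\frac12$ means $\sum_{j\ne i}\alpha_j<1$. Assume that $\|f_j\|_{Y_j}=1$ for all $j$. We prove \eqref{normal}.

Let $E$ be the union of all open balls $B$ such that $\|f_j\one_B\|_{Y_j}^{p_j}>|B|$ for some $j$ with $p_j<\infty$. For disjoint balls we have $\sum_B\|f_j\one_B\|_{Y_j}^{p_j}\le1$. When $Y_j=L^{d,1}$, this follows from Minkowski's inequality, as in \cite{Ste81}. The Vitali covering lemma gives $|E|\lesssim1$.

Decompose $E$ into dyadic Whitney cubes $Q$ with $\operatorname{diam}Q\le\operatorname{dist}(Q,E^c)\le4\operatorname{diam}Q$. If $y\in Q$ and $R\ge\ell(Q)$, then $B(y,CR)$ meets $E^c$. Together with \eqref{point}, this gives
\begin{equation}\label{whit}
\|f_j\one_{B(y,R)}\|_{Y_j}\lesssim R^{d/p_j}\quad(\text{all }j),\qquad \|X_Rf_j(y,\cdot)\|_{L^{p_j}(\Sp)}\lesssim1\quad(j\ne i).
\end{equation}
We decompose only the function $f_i$:
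\[
f_i=\tilde f_i+\sum_lb_l,\qquad b_l=\sum_{\ell(Q)=2^l}b_Q,\qquad b_Q=\Big(f_i-\frac1{|Q|}\int_Qf_i\Big)\one_Q .
\]
Then $\|\tilde f_i\|_1+\|\tilde f_i\|_\infty\lesssim1$, $\|b_Q\|_1\lesssim|Q|$ and $\sum_Q\|b_Q\|_1\le2$. Choose $q<\infty$ with $\frac1q+\sum_{j\ne i}\alpha_j<1$. Theorem \ref{SSS}, applied with $\tilde f_i\in L^q$, controls the contribution of $\tilde f_i$.

For the bad part, it suffices to bound its integral against any $h$ with $|h|\le\one_H$, where $H\subset E^c$ and $|H|\le1$. Indeed, if these integrals are at most $C_0$, then the bad part exceeds $C_0$ on a subset of $E^c$ of measure less than one.

On $E^c$, only the pieces $b_{k-s}$ with $s\ge1$ contribute to $T_k$. In \eqref{lines}, we substitute $y=x-2^kt_i\omega$ and replace $t_j$ by $t_i-t_j$ for $j\ne i$. The integral to be estimated becomes $\sum_{s\ge1}\Lambda_s(g_0,\dots,g_n)$, where $g_i=h$, $g_j=f_j$ for $j\ne i$, and
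\[
\Lambda_s(g_0,\dots,g_n)=\sum_k\int b_{k-s}(y)\int_{\Sp}\int W_k(\omega,\bt)\prod_{j=0}^ng_j(y+2^kt_j\omega)\,d\bt\,d\omega\,dy .
\]
The functions $W_k(\omega,\cdot)$ are supported in $[-1,1]^{n+1}$ and satisfy \eqref{V}. In particular,
\begin{equation}\label{trivial}
|\Lambda_s|\lesssim\sum_k\int|b_{k-s}(y)|\int_{\Sp}\prod_{j=0}^nX_{2^k}g_j(y,\omega)\,d\omega\,dy .
\end{equation}

\begin{lemma}\label{bounded}
There is $\epsilon>0$ such that $|\Lambda_s(g_0,\dots,g_n)|\lesssim2^{-\epsilon s}$ whenever $|g_j|\le1$ for all $j$ and $\|g_i\|_1\le1$.
\end{lemma}

We assume the lemma and finish the proof. Splitting the line integral at $|t|=\delta R$ shows that, for $q\ge1$ and $0<\delta\le1$,
\begin{equation}\label{split}
\|X_Rf(y,\cdot)\|_{L^q(\Sp)}\lesssim\delta\|X_{\delta R}f(y,\cdot)\|_{L^q(\Sp)}+\delta^{1-d}\Big(R^{-d}\int_{B(y,R)}|f|^q\Big)^{1/q}.
\end{equation}
Let $\Gamma=2^{\epsilon s/(2n)}$. For $j\ne i$, split $f_j$ into $f_j\one_{\{|f_j|\le\Gamma\}}$ and $f_j^>=f_j\one_{\{|f_j|>\Gamma\}}$. By Lemma \ref{bounded}, the term containing no $f_j^>$ is $O(\Gamma^n2^{-\epsilon s})=O(2^{-\epsilon s/2})$.

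Consider a term containing some $f_j^>$. We may assume $p_j<\infty$, since otherwise $f_j^>=0$. Choose $1\le q<p_j$ with $\frac1q+\sum_{m\ne i,j}\alpha_m\le1$, and put $\sigma=\frac{p_j}q-1>0$. For $y$ in the support of $b_{k-s}$ and $2^{-s}\le\delta\le1$, the estimates \eqref{whit} and \eqref{split} give
\[
\|X_{2^k}f_j^>(y,\cdot)\|_{L^q(\Sp)}\lesssim\delta+\delta^{1-d}\Gamma^{-\sigma}.
\]
Take $\delta=\max\{2^{-s},\Gamma^{-\sigma/d}\}$. By \eqref{trivial}, \eqref{whit} and H\"older's inequality on the sphere, the term is $O(\delta)$. All these bounds are summable in $s$. This proves Theorem \ref{border}. \qed

\subsection{Proof of Lemma \ref{bounded}}
Define $\delta$, $\rho$ and $\lambda$ by
\[
\lambda=2^{s/2}=\delta^{-L},\qquad L=(3d+1)(d+2)+d,\qquad \rho=\delta^{3d}.
\]
Then $2^{-s}\le\lambda^{-1}\le\rho\le\delta<1$. We show that $|\Lambda_s|\lesssim\delta^\gamma$.

\subsubsection*{\bf Localization of the inputs}
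For a cube $Q$ of side $2^{k-s}$, let $B_Q$ be the concentric ball of radius $(1+\sqrt d)2^k$. It contains $B(y,2^k)$ for every $y\in Q$. If the average of $|g_i|$ over $B_Q$ is at most $\delta^d$, then \eqref{split} gives $\|X_{2^k}g_i(y,\cdot)\|_{L^1(\Sp)}\lesssim\delta$ for $y\in Q$. By \eqref{trivial}, these cubes contribute $O(\delta)$, and we discard them.

The balls $B_Q$ of the remaining cubes lie in the set $U$ where the uncentered maximal function of $g_i$ exceeds $\delta^d$. We have $|U|\lesssim\delta^{-d}$. Replacing each $g_j$ by $g_j\one_U$, we may assume that
\begin{equation}\label{L2}
\|g_j\|_2\lesssim\delta^{-d/2}\qquad\text{for all }j .
\end{equation}
Let $F_k$ be the restriction of $|b_{k-s}|$ to the remaining cubes. Since the Whitney cubes are disjoint,
\begin{equation}\label{pack}
\sum_k\|F_k\|_1\le2,\qquad \sum_{k'\le k}\int_{B(z,R)}F_{k'}\lesssim R^d\quad\text{for all $z$ and all }R\ge2^{k-s}.
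\end{equation}

\subsubsection*{\bf Low frequencies}
We convolve $W_k$ with $\chi_\delta$ in each variable $t_j$. By \eqref{V}, this costs $O(\delta^\gamma)$. Its effect is to replace each $g_j$ by $D_{k,\omega}g_j$, where
\[
D_{k,\omega}g(z)=\int\chi_\delta(\tau)\,g(z+2^k\tau\omega)\,d\tau .
\]
Write $g_j=P_kg_j+(I-P_k)g_j$, where $P_kg=\phi_{2^k/\lambda}*g$, and expand the product. The functions $D_{k,\omega}P_kg_j$ are bounded by one and have gradient $O(\lambda2^{-k})$. Since $\int b_Q=0$, the term with $P_k$ in every position is $O(\lambda2^{-s})=O(\lambda^{-1})$.

In every other term, we keep one factor containing $I-P_k$ and bound the rest by constants. The range $|t|\le2\delta$ in the retained factor contributes $O(\delta)$. It remains to estimate, for $g=g_j$,
\begin{equation}\label{high}
\sum_k\int F_k(y)\int_{\Sp}\int_{2\delta\le|t|\le1}\big|D_{k,\omega}(I-P_k)g(y+2^kt\omega)\big|\,dt\,d\omega\,dy .
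\end{equation}
Let $\{e_\nu\}$ be a maximal $\rho$-separated subset of $\Sp$. Partition the sphere into sets $S_\nu\subset B(e_\nu,\rho)$. Define $g^\nu$ by restricting $\widehat g$ to $\{|\xi\cdot e_\nu|\le2\rho|\xi|\}$. For $\omega\in S_\nu$, we split $g=g^\nu+(g-g^\nu)$ in \eqref{high}.

\subsubsection*{\bf Contribution from $g^\nu$}
There are $O(\rho^{1-d})$ indices $\nu$, and each $\xi\ne0$ lies in $O(\rho^{2-d})$ of the frequency sets. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{equation}\label{overlap}
\sum_\nu\|g^\nu\|_2\lesssim\rho^{\frac{1-d}2}\rho^{\frac{2-d}2}\|g\|_2 .
\end{equation}
Let
\[
\Theta_\nu=\{u:|u\cdot e_\nu|\le3,\ |u-(u\cdot e_\nu)e_\nu|\le3\rho\},\qquad \kappa_{\nu,k}=2^{-kd}\one_{2^k\Theta_\nu}.
\]
We use polar coordinates centered at $y$, together with $\lambda^{-1}\le\rho$, to get
\[
\int_{S_\nu}\int_{2\delta\le|t|\le1}\big|D_{k,\omega}(I-P_k)g^\nu(y+2^kt\omega)\big|\,dt\,d\omega\lesssim\delta^{1-d}\,\kappa_{\nu,k}*|g^\nu|(y).
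\]
For $k'\le k$ we have $\kappa_{\nu,k}*\kappa_{\nu,k'}\lesssim\rho^{d-1}2^{-kd}\one_{2^{k+1}\Theta_\nu}$. Any translate of $2^{k+1}\Theta_\nu$ is covered by $O(\rho^{-1})$ balls of radius $\rho2^k$. Hence \eqref{pack} gives
\[
\Big\|\sum_k\kappa_{\nu,k}*F_k\Big\|_2^2\le2\sum_k\int F_k\sum_{k'\le k}\kappa_{\nu,k}*\kappa_{\nu,k'}*F_{k'}\lesssim\rho^{2(d-1)}.
\]
By \eqref{overlap} and \eqref{L2}, the functions $g^\nu$ contribute to \eqref{high} at most a constant times
\[
\delta^{1-d}\rho^{d-1}\sum_\nu\|g^\nu\|_2\lesssim\delta^{1-d}\rho^{1/2}\delta^{-d/2}=\delta .
\]

\subsubsection*{\bf Contribution from $g-g^\nu$}
Fix $\omega\in S_\nu$ and $t$, and put
\[
G_k(y)=D_{k,\omega}(I-P_k)(g-g^\nu)(y+2^kt\omega).
\]
On the Fourier support of $g-g^\nu$ we have $|\xi\cdot\omega|\ge\rho|\xi|$. The rapid decay of $\widehat\chi$ and the bound $|1-\widehat\phi(\zeta)|\lesssim|\zeta|$ give
\[
|\widehat{G_k}(\xi)|\lesssim\frac{(\delta\rho)^{-d-2}}\lambda\,\frac{|2^k\xi|}{(1+|2^k\xi|)^{d+2}}\,|\widehat g(\xi)| .
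\]
By \eqref{pack}, $F_k$ has integral $O(2^{kd})$ on each cube of side $2^k$. The Sobolev embedding on these cubes yields
\[
\sum_k\int F_k|G_k|^2\lesssim\sum_k\int(1+|2^k\xi|)^{2d}|\widehat{G_k}(\xi)|^2\,d\xi\lesssim\big((\delta\rho)^{-d-2}\lambda^{-1}\big)^2\|g\|_2^2 .
\]
By the Cauchy--Schwarz inequality, \eqref{L2} and the choice of $L$,
\[
\sum_k\int F_k|G_k|\lesssim(\delta\rho)^{-d-2}\lambda^{-1}\delta^{-d/2}=\delta^{d/2}\le\delta .
\]
Integration in $t$ and $\omega$ completes the proof. \qed

\subsection{Proof of Corollary \ref{first}}
Part (1) is Theorem \ref{main}, and the necessity in part (2) is shown in Section \ref{sec:ex}. Theorem \ref{border} covers the cases where one exponent is $1$ and the other exceeds $d$. It remains to consider $p=\frac d{d+1}$ with $p_0,p_1>1$.

Let $\|f_j\|_{p_j}=1$. Cutting along the decreasing rearrangement, write $f_j=\sum_{m\in\Z}f_{j,m}$. Here $f_{j,m}$ is supported on a set of measure at most $2^m$, and
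\[
|f_{j,m}|\le c_{j,m}2^{-m\alpha_j},\qquad \sum_mc_{j,m}^{p_j}\lesssim1 .
\]
We apply Theorem \ref{border} with exponents $(1,d)$ and $(d,1)$. Since $\alpha_0+\alpha_1=1+\frac1d$, we obtain
\[
\|\CJ(f_{0,m},f_{1,m'})\|_{L^{p,\infty}}\lesssim c_{0,m}c_{1,m'}\min\big\{2^{(1-\alpha_0)(m-m')},\,2^{(1-\alpha_1)(m'-m)}\big\}.
\]
For $p<1$ one has $\|\sum u_m\|_{L^{p,\infty}}^p\lesssim\sum\|u_m\|_{L^{p,\infty}}^p$, see \cite{STW81}. Hence, for some $\epsilon>0$,
\[
\|\CJ(f_0,f_1)\|_{L^{p,\infty}}^p\lesssim\sum_{m,m'}2^{-\epsilon|m-m'|}c_{0,m}^pc_{1,m'}^p\lesssim1 .
\]
The last step is H\"older's inequality with $\frac p{p_0}+\frac p{p_1}=1$. \qed

\section{Examples}\label{sec:ex}
\subsection{Necessity in Theorem \ref{main} and Corollary \ref{first}}
Let $K(u)=c\,u_1|u|^{-d-1}$, with $c>0$ so small that \eqref{kernel} holds. Suppose that \eqref{cond} fails. Then $J=\{j:p_j<d\}$ is nonempty, and
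\[
\sigma=\sum_{j\in J}(d\alpha_j-1)-(d-1)\ge0 .
\]
For large $R$, put
\[
f_j=\one_{B(0,1)}\quad(j\in J),\qquad f_j(y)=|y|^{-d\alpha_j}\one_{\{1\le|y|\le R\}}\quad(j\notin J).
\]
The product of the norms is comparable to $(\log R)^{\sum_{j\notin J}\alpha_j}$. We choose the truncation in $\CJ$ to contain all the scales that occur.

Let $10\le|x|\le R$ and $x_1\ge|x|/2$. A direction $\omega$ contributes to $\CJ(\bff)(x)$ only if the ray $\{x-t\omega:t>0\}$ meets $B(0,1)$. Then $\omega_1\ge\frac14$, so all contributions are nonnegative.

We keep the directions whose ray meets $B(0,\frac12)$. They form a set of measure comparable to $|x|^{1-d}$. Let $z$ be the point of the ray closest to the origin. We integrate $f_0$ over $\{z-t\omega:0\le t\le|x|/2\}$, and the other functions over $\{z+t\omega:0\le t\le|x|/2\}$. These integrals are $\gtrsim1$ for $j\in J$, and $\gtrsim\int_1^{|x|/2}t^{-d\alpha_j}dt$ for $j\notin J$. Moreover $K(r\omega)r^{d-1-n}\approx|x|^{-n-1}$ for $r\approx|x|$. Therefore
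\begin{equation}\label{lower}
\CJ(\bff)(x)\gtrsim|x|^{-d-n}\prod_{j\notin J}\int_1^{|x|/2}t^{-d\alpha_j}\,dt\gtrsim|x|^{-\frac dp+\sigma}.
\end{equation}
It follows that $\|\CJ(\bff)\|_p\gtrsim(\log R)^{1/p}$. This contradicts \eqref{bound}, since $\sum_{j\notin J}\alpha_j<\frac1p$.

If $\sigma>0$, then $\|\CJ(\bff)\|_{L^{p,\infty}}\gtrsim R^\sigma$, so the weak type fails as well. This covers the case $n=1$, $p<\frac d{d+1}$.

Finally, let $n=1$ and $\{p_0,p_1\}=\{1,d\}$. The first inequality in \eqref{lower} gives $\CJ(\bff)(x)\gtrsim|x|^{-d-1}\log|x|$. Hence $\|\CJ(\bff)\|_{L^{p,\infty}}\gtrsim\log R$, while the product of the norms is $O((\log R)^{1/d})$. \qed

\subsection{The implication (3)$\Rightarrow$(1) in Theorem \ref{equiv}}
Let $K$ be a small multiple of a nonnegative function in $C_c^\infty(\R^d\setminus\{0\})$ that equals one on $\{1\le|u|\le2\}$. Given $f\ge0$, let $F(x)$ be the average of $f$ over $B(x,2\delta)$.

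Suppose that $\omega,\omega'\in\Sp$, $|\omega'-\omega|\le\delta$ and $1\le r\le2$. Then
\[
\int_0^1F(x-tr\omega')\,dt\gtrsim\int_0^1\frac1{|B(0,\delta)|}\int_{B(0,\delta)}f(x-t\omega+z)\,dz\,dt .
\]
For fixed $\omega$, these vectors $r\omega'$ fill a set of measure comparable to $\delta^{d-1}$. Thus
\[
\CJ(1,F,\dots,F)(x)\gtrsim_n\delta^{d-1}\big(\mathcal N_\delta f(x)\big)^n .
\]
Taking $L^{d/n}$ quasi-norms and using (3), we obtain
\[
\|\mathcal N_\delta f\|_{L^d}\lesssim_n\delta^{-\frac{d-1}n}\|f\|_{L^d}.
\]
Since $n$ is arbitrary, \eqref{nik} follows. \qed

\end{document}
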